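\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SB}{SB}

\title{Birationally rigid forms of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

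\begin{document}

\begin{abstract}
We determine which flag varieties have a birationally rigid twisted form, and which have a birationally solid one.
\end{abstract}

\maketitle

Every field in this paper has characteristic zero.

\section{Introduction}
\label{section:intro}

Over an algebraically closed field, all flag varieties $G/P$ of a given dimension are birational to each other.
Over other fields this is far from true.
A \emph{twisted flag variety} over a field $k$ is a variety that becomes a flag variety over $\bar{k}$.
The best known examples are quadrics and Severi--Brauer varieties,
and the birational geometry of the latter has been studied since Amitsur's work \cite{Amitsur} of 1955.
Most of what is known about twisted flag varieties of large dimension concerns their \emph{stable} birational types.
In this paper we ask how many Mori fibre space models they can have, and in particular whether there can be just one.

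Let $X$ be a smooth Fano variety of dimension at least $2$ over $k$.
We use the following terminology, in which all varieties and maps are defined over $k$.
\begin{enumerate}
\item $X$ is \emph{birationally solid} if there is no dominant map $X\dasharrow B$ with $0<\dim B<\dim X$
whose geometric generic fibre is irreducible and rationally connected (cf.~\cite{AO}).
\item $X$ is \emph{birationally rigid} if it has Picard rank $1$ and every Mori fibre space birational to $X$ is isomorphic to $X$.
\item $X$ is \emph{birationally super-rigid} if it is birationally rigid and $\Bir(X)=\Aut(X)$.
\end{enumerate}
The relative Minimal Model Program \cite{BCHM} shows that (2) implies (1).

Twisted flag varieties are unlikely candidates for (2).
They are geometrically rational, they have large automorphism groups, and the canonical class is divisible over $\bar{k}$ when the Picard rank is $1$.
In dimension $2$ the question is settled by the classification of Sarkisov links \cite{Iskovskikh}:
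no form of $\PP^2$ is birationally rigid, while some forms of $\PP^1\times\PP^1$ are (see \cite{Trepalin}, and also \cite{CKM,KollarConics}).
As far as we know, no birationally rigid twisted flag variety of larger dimension was known.
We answer the existence question in all dimensions.

\begin{theorem}
\label{theorem:main}
A flag variety of dimension at least $2$ has a birationally rigid twisted form over some field
if and only if it is isomorphic to $(\PP^1)^m$. It never has a birationally super-rigid twisted form.
\end{theorem}

There are analogous questions for finite group actions.
They have been studied for $\PP^3$ in~\cite{CheltsovShramov}, for other projective spaces in \cite{CMS}, and for $(\PP^1)^3$ in \cite{CDK,Stor}.
Equivariant rigidity does not carry over to twisted forms, which have many more subvarieties than the invariant ones.
For instance, $\PP^3$ is equivariantly super-rigid for many finite groups, but none of its forms is even birationally solid.

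The rigid forms in Theorem~\ref{theorem:main} are Weil transfers of conics.
Let $C_1,\ldots,C_m$ be smooth conics over a field $F$, with Brauer classes $\alpha_1,\ldots,\alpha_m$.
We say that they are \emph{independent} if
$$
\ind\Big(\sum_{i\in I}\alpha_i\Big)\geqslant 2^{\min\{|I|,3\}}
$$
for every subset $I\subset\{1,\ldots,m\}$.
This holds, for example, if the tensor product of the corresponding quaternion algebras is a division algebra.

\begin{theorem}
\label{theorem:rigid}
Let $L/k$ be a field extension of degree $m\geqslant 2$, and let $C$ be a smooth conic over $L$.
Suppose that the $m$ conjugates of $C$ are independent over the Galois closure of $L/k$.
Then the Weil transfer $R_{L/k}(C)$ is birationally rigid.
\end{theorem}

The hypothesis can be satisfied for all $m$ over a single field, see Example~\ref{example:generic}.

\begin{corollary}
\label{corollary:index-two}
For every $m\geqslant 2$, there is a smooth birationally rigid Fano variety of dimension $m$ over $\QQ(x_1,\ldots,x_6)$
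that has geometric Fano index $2$ and whose automorphism group has dimension $3m$.
\end{corollary}

The proof of Theorem~\ref{theorem:rigid} follows the Noether--Fano method and has two parts.
In the first, we show that a mobile log pair with trivial log canonical class on a product of independent conics
is canonical as soon as it is canonical in codimension $2$ (Proposition~\ref{proposition:canonical}).
For this we remove one conic at a time, replacing a linear system by the system of its invariants as a family of binary forms.
In the second part, we describe the non-canonical centres of codimension $2$, which do exist, and untwist them by birational self-maps (Proposition~\ref{proposition:untwist}).
Both parts use a device from \cite[\S6]{CheltsovShramov}: one multiplies the boundary by a number less than $2$ and applies Nadel vanishing.
There the resulting bounds are compared with lengths of orbits; we compare them with indices of Brauer classes.
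Induction on the factors of a product goes back to Pukhlikov \cite{Pukhlikov}.
His theorem does not apply here, since a conic may acquire points over the residue field of a point of another factor.

We also answer the corresponding question for birational solidity.

\begin{theorem}
\label{theorem:solid}
A flag variety of dimension at least $2$ has a birationally solid twisted form over some field
if and only if it is isomorphic to $(\PP^{p-1})^m$ for a prime $p$.
\end{theorem}

Our conditions on Brauer classes are only sufficient.
We do not decide rigidity or solidity of every individual form of $(\PP^{p-1})^m$.

\smallskip

The paper is organized as follows.
In~\S\ref{section:non-rigidity}, we prove the negative assertions of Theorems~\ref{theorem:main} and~\ref{theorem:solid}.
In~\S\ref{section:conics}, we reduce the study of non-canonical centres on products of independent conics to codimension $2$.
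In~\S\ref{section:maximal}, we describe and untwist the centres of codimension~$2$.
In~\S\ref{section:solidity}, we prove Theorem~\ref{theorem:solid}.
In~\S\ref{section:rigidity}, we prove Theorems~\ref{theorem:rigid} and~\ref{theorem:main}.

\smallskip

For a variety $Y$ over a field $F$, we write $\overline{Y}$ for $Y_{\overline{F}}$.
Subvarieties are integral over the field under consideration, but need not be geometrically irreducible.
A linear system is \emph{mobile} if it has positive dimension and no fixed components.
The log discrepancy of a divisorial valuation $v$ with respect to $Y$ is denoted by $A_Y(v)$.
The Severi--Brauer variety of a central simple algebra $A$ is denoted by $\SB(A)$.

\section{Birational non-rigidity}
\label{section:non-rigidity}

Let $Y$ be a smooth projective geometrically integral variety over a field $F$. There is an exact sequence
\begin{equation}
\label{equation:Brauer}
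\Pic(Y)\longrightarrow\Pic(\overline{Y})^{\Gal(\overline{F}/F)}\stackrel{\partial}\longrightarrow\Br(F)\longrightarrow\Br\big(F(Y)\big).
\end{equation}
We need the following standard properties of $\partial$.

\begin{lemma}[{see \cite[Chapter~5]{GS}, \cite{KollarSB}, \cite{MT}}]
\label{lemma:Brauer}
Let $H$ be a Galois-invariant class in $\Pic(\overline{Y})$.
\begin{itemize}
\item[(i)] For every coherent sheaf $\mathcal{G}$ on $Y$, the number $\chi(\overline{Y},\mathcal{G}(H))$ is divisible by $\ind(\partial H)$.
\item[(ii)] A non-empty Galois-invariant linear subsystem of $|H|$ defines a rational map from $Y$ to a Severi--Brauer variety of class $\partial H$.
If $s\leqslant h^0(H)$ is a positive multiple of $\ind(\partial H)$, then such subsystems of dimension $s-1$ are Zariski dense in the Grassmannian.
\item[(iii)] If $Y=\SB(A)$ and $H$ is the hyperplane class, then $\partial H=[A]$.
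If $Y=R_{L/F}(\SB(A))$ and $H$ has multidegree $(1,\ldots,1)$, then $\partial H$ is the corestriction of $[A]$.
\end{itemize}
\end{lemma}

Until the end of this section, $X$ is a twisted flag variety of dimension at least $2$ over~$k$.

\begin{lemma}
\label{lemma:fibration}
Let $H$ be a Galois-invariant ample class on $\overline{X}$, and let $s$ be a multiple of $\ind(\partial H)$.
Suppose that $2\leqslant s\leqslant\dim X$ and that $-K_X-(s-1)H$ is ample. Then $X$ is not birationally solid.
\end{lemma}

\begin{proof}
The class $H$ is very ample.
By Lemma~\ref{lemma:Brauer}(ii), we can choose a general subsystem of dimension $s-1$ in $|H|$ that is Galois-invariant.
It gives a dominant map from $X$ to a variety of dimension $s-1$.
The closure of a general fibre is a smooth connected complete intersection of $s-1$ members of $|H|$.
This is a Fano variety of positive dimension, so it is rationally connected.
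\end{proof}

\begin{proposition}
\label{proposition:non-solid}
Suppose that $X$ is birationally solid.
Then $X\cong R_{L/k}(\SB(A))$, where $L/k$ is a finite field extension and $A$ is a central simple $L$-algebra of prime degree.
\end{proposition}

\begin{proof}
By \cite{Demazure}, the group $\Aut^0(X)$ is semisimple and adjoint, and it acts transitively on $X$.
The type of $X$ is a Galois-invariant set $\Theta$ of vertices of the Dynkin diagram that meets every component.
The fundamental weights $\omega_i$, $i\in\Theta$, form a basis of $\Pic(\overline{X})$.
A proper non-empty invariant subset of $\Theta$ would give a fibration of $X$ into flag varieties.
Hence $\Theta$ is a single orbit, and $X=R_{L/k}(X_0)$ with $\Aut^0(X_0)$ absolutely simple.
The Weil transfer of a fibration with rationally connected fibres is again such a fibration.
Thus either $X_0$ is a conic, or $X_0$ is birationally solid. So we may assume that $X=X_0$.

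Let $\omega=\sum_{i\in\Theta}\omega_i$. Then $-K_X=r\omega$ for some $r\geqslant 2$,
and $r\geqslant 3$ if a vertex of $\Theta$ has a neighbour outside $\Theta$.
Let $e$ be the order of $\omega$ modulo the root lattice.
Then $\partial(e\omega)=0$, see \cite{MT}. Lemma~\ref{lemma:fibration} with $s=2$ gives $e\geqslant r$.

Suppose that the diagram is not of type $\mathsf{A}$.
Then no two vertices of $\Theta$ are adjacent, so $e\geqslant r\geqslant 3$.
This leaves two cases: $\Theta$ is a spinor vertex of $\mathsf{D}_n$ with odd $n\geqslant 5$,
or $\Theta$ is one of the four vertices of $\mathsf{E}_6$ moved by the involution of the diagram.
In the first case $e=4$ and $r=2n-2$. In the second case $e=3$ and $r\in\{9,12\}$. Both contradict $e\geqslant r$.

So the diagram is $\mathsf{A}_{n-1}$. If $|\Theta|=2$, then $e=1$, which is impossible.
Therefore $\overline{X}=\mathrm{Gr}(i,n)$, with $r=n$ and $e=n/\gcd(i,n)$. Thus $\gcd(i,n)=1$.
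It follows that the group is of inner type, so it comes from an algebra $A$ of degree $n$, and $\partial\omega=\pm i[A]$.
If $1<i<n-1$, we get a contradiction from Lemma~\ref{lemma:fibration} with $H=\omega$ and $s=n$.
Hence $X$ is a Severi--Brauer variety.
If $n$ has a prime divisor $\ell<n$, then $\ind(\ell[A])$ divides $n/\ell$,
and we get a contradiction by taking $H=\ell\omega$ and $s=n/\ell$.
\end{proof}

\begin{corollary}
\label{corollary:non-rigid}
If $X$ is birationally rigid, then $X=R_{L/k}(C)$ for a conic $C$.
\end{corollary}

\begin{proof}
By Proposition~\ref{proposition:non-solid}, we have $X=R_{L/k}(\SB(A))$ with $A$ of prime degree $p$.
The standard Cremona transformation shows that $\SB(A)$ is birational to $\SB(A^{\mathrm{op}})$, see \cite{Roquette}.
Thus $X$ is birational, and hence isomorphic, to $R_{L/k}(\SB(A^{\mathrm{op}}))$.
The isomorphism preserves the class $H=-\frac{1}{p}K_X$, so $\partial H=-\partial H$ by Lemma~\ref{lemma:Brauer}(iii).
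If $p$ is odd, this gives $\partial H=0$, which contradicts Lemma~\ref{lemma:fibration} with $s=2$.
\end{proof}

Weil transfers of conics always have non-biregular birational self-maps.

\begin{example}
\label{example:self-map}
Let $X=R_{L/k}(\SB(A))$, where $A$ is a quaternion algebra and $m=[L:k]\geqslant 2$.
View $A$ as an affine space of dimension $4m$ over $k$. Its geometric points are $m$-tuples of $2\times 2$-matrices.
Let $Q$ be the locus where all these matrices have rank~$1$.
Taking images and kernels, we get a smooth morphism $Q\to X\times X$.

Let $W\subset A$ be a general $k$-subspace of dimension $2m+1$, and let $V=\PP(W\cap Q)$.
By Bertini's theorem, $V$ is geometrically irreducible of dimension $m$.
The tuples whose images lie in $m$ given lines form a subspace of dimension $2m$.
For general lines it meets $W$ in a one-dimensional subspace spanned by an element of $Q$. The same holds for kernels.
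Thus both projections $V\to X$ are birational, and we obtain $\psi\in\Bir(X)$.

Fix $w\in Q$, and let $W$ be general among the subspaces containing $w$.
Then the tangent space of $V$ at $w$ maps onto a general $m$-dimensional subspace of the tangent space of $X\times X$.
Hence, for general $W$, the differential of $\psi$ does not permute the $m$ coordinate directions of $(\PP^1)^m$. So $\psi\notin\Aut(X)$.
\end{example}

\section{Products of independent conics}
\label{section:conics}

Let $C_1,\ldots,C_m$ be independent conics over a field $F$, with classes $\alpha_1,\ldots,\alpha_m$, and let
$$
X=C_1\times\ldots\times C_m.
$$
Let $H_i$ be the pull-back to $\overline{X}$ of the class of a point of $\overline{C}_i$.
A divisor of class $\sum a_iH_i$ has \emph{multidegree} $(a_1,\ldots,a_m)$, and \emph{degree $a_i$ in direction $i$}.
For $I\subset\{1,\ldots,m\}$, the \emph{$I$-fibre} of $X$ is the generic fibre of the projection $X\to\prod_{l\notin I}C_l$.
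It is the product of the conics $C_i$, $i\in I$, over the function field of $\prod_{l\notin I}C_l$.

\begin{lemma}
\label{lemma:independent}
The following assertions hold.
\begin{itemize}
\item[(i)] Every $I$-fibre of $X$ is a product of independent conics.
\item[(ii)] Every divisor on $X$ has even degree in each direction.
\item[(iii)] If $|I|\leqslant 3$, and a finite extension of $F$ splits $C_i$ for all $i\in I$, then its degree is divisible by $2^{|I|}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite{SvdB}, the index of a $2$-torsion class $\beta$ over $F(C_l)$ is the smaller of $\ind(\beta)$ and $\ind(\beta+\alpha_l)$. This gives (i).
Assertion (ii) follows from \eqref{equation:Brauer}, because $\partial(\sum a_iH_i)=\sum a_i\alpha_i$.
For (iii), note that the extension splits $\sum_{i\in I}\alpha_i$.
\end{proof}

\begin{lemma}
\label{lemma:surface}
Let $m=2$, let $\Delta$ be an effective $\QQ$-divisor of bidegree $(2,2)$ on $X$, and let $P$ be a closed point with $\mult_P(\Delta)>1$.
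Suppose that no component of $\Delta$ passing through $P$ has bidegree $(2,0)$ or $(0,2)$. Then $\deg P=4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:independent}(iii), the degree of $P$ is divisible by $4$.
Put $\mu=\mult_P(\Delta)$, and let $\JJ$ be the multiplier ideal of $\frac{2}{\mu}\Delta$. It is contained in the ideal of $P$.
Let $\mathcal{G}=(\OO_X/\JJ)(-K_X)$. Its support has dimension at most $1$, so
$$
\chi(\mathcal{G})=\chi\big(\mathcal{G}(H_1)\big)+\chi\big(\mathcal{G}(H_2)\big)-\chi\big(\mathcal{G}(H_1+H_2)\big).
$$
This number is even by Lemma~\ref{lemma:Brauer}(i).
Since $\frac{2}{\mu}<2$, Nadel vanishing \cite[Theorem~9.4.8]{Lazarsfeld} shows that $h^0(\JJ(-K_X))=9-\chi(\mathcal{G})$, which is odd.
Hence there is a divisor $D\in|-K_X|$ through $P$.

Suppose that $D$ is not integral. By Lemma~\ref{lemma:independent}(ii), the point $P$ then lies on an integral curve $D'$ of bidegree $(2,0)$ or $(0,2)$.
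This gives $4=\Delta\cdot D'\geqslant\mu\deg P>4$. So $D$ is integral.

A reduced curve of bidegree $(2,2)$ on $\PP^1\times\PP^1$ has at most $4$ singular points.
Thus we may assume that $D$ is smooth at $P$.
Write $\Delta=cD+\Delta'$, where $0\leqslant c\leqslant 1$ and $D$ is not a component of $\Delta'$. Then
$$
8(1-c)=\Delta'\cdot D\geqslant(\mu-c)\deg P>(1-c)\deg P,
$$
so that $c<1$ and $\deg P<8$.
\end{proof}

Let $\MM$ be a non-empty linear system on $X$ of multidegree $(n,\ldots,n)$ with $n>0$, possibly with fixed components.
We say that $\MM$ is \emph{mild} if
\begin{itemize}
\item no fixed component of $\MM$ has degree $2$ in any direction, and
\item $\mult_Z(\MM)\leqslant\frac{n}{2}$ for every subvariety $Z\subset X$ of codimension $2$.
\end{itemize}
Our goal in this section is the following result.

\begin{proposition}
\label{proposition:canonical}
Suppose that $\MM$ is mild. Let $v=\mathrm{ord}_E$, where $E$ is a prime divisor over $X$ whose centre has codimension at least $2$. Then
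$$
A_X(v)-\frac{2}{n}v(\MM)\geqslant 1.
$$
\end{proposition}

To prove it, suppose that $m\geqslant 3$, and write $X=S\times C_m$. We construct a linear system $\MM'$ on $S$.
The number $n$ is even. Put $U=H^0(C_m,-\frac{n}{2}K_{C_m})$, and let
$$
s_1,\ldots,s_N\in U\otimes H^0\big(S,-\tfrac{n}{2}K_S\big)
$$
be a basis of the space of sections that defines $\MM$.
The algebraic group $\Aut(C_m)$ acts on~$U^{N}$. Over $\overline{F}$, this is the action of $\mathrm{PGL}_2$ on $N$-tuples of binary forms of degree $n$.
By the Hilbert--Mumford criterion \cite{MFK}, a tuple lies in the null cone if and only if
all its members vanish to order greater than $\frac{n}{2}$ at a common point.
Choose $e>0$ such that the invariants of degree $e$ cut out the null cone set-theoretically.
Let $\MM'$ be the linear system formed by the sections
$$
f(s_1,\ldots,s_N)\in H^0\big(S,-\tfrac{en}{2}K_S\big),
$$
where $f$ runs through these invariants. It has multidegree $(en,\ldots,en)$.

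\begin{lemma}
\label{lemma:invariants-mult}
The system $\MM'$ is not empty. If $Z\subset S$ is a subvariety such that $C_m$ has no points over $F(Z)$, then
$$
\mult_Z(\MM')=e\cdot\mult_{Z\times C_m}(\MM).
$$
\end{lemma}

\begin{proof}
A non-zero binary form of degree $n$ has at most one root of multiplicity greater than~$\frac{n}{2}$.
Hence, if $C_m$ has no points over a field $\kappa$, then the only $\kappa$-point of the null cone is zero.
Applied to $\kappa=F(S)$, this shows that $\MM'$ is not empty.

Let $w$ be the order of vanishing along $Z$, let $t$ be a uniformizer of $w$, and let $\kappa$ be its residue field.
Since $\kappa$ is purely transcendental over $F(Z)$, the conic $C_m$ has no $\kappa$-points.
Trivialize $K_S$ at the generic point of $Z$, and put $b=\mult_{Z\times C_m}(\MM)$.
Then $b$ is the least value of $w$ on the coefficients of $s_1,\ldots,s_N$.
The tuple $t^{-b}(s_1,\ldots,s_N)$ reduces to a non-zero $\kappa$-point of $U^N$, which lies outside the null cone.
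So the least value of $w$ on the sections $f(s_1,\ldots,s_N)$ is $eb$.
\end{proof}

\begin{lemma}
\label{lemma:mild}
If $\MM$ is mild, then so is $\MM'$.
\end{lemma}

\begin{proof}
Let $Z\subset S$ be a prime divisor of degree $2$ in direction $i$.
Then $F(Z)$ is a quadratic extension of the base field of the $\{i,m\}$-fibre of $X$, and it splits $C_i$.
By Lemma~\ref{lemma:independent}, it does not split $C_m$.
Since $Z\times C_m$ is not a fixed component of $\MM$, Lemma~\ref{lemma:invariants-mult} shows that $Z$ is not a fixed component of $\MM'$.

Now suppose that $Z\subset S$ has codimension $2$ and $\mult_Z(\MM')>\frac{en}{2}$.
For some $i<j<m$, the generic point of $Z$ is a closed point $P$ of the $\{i,j\}$-fibre of $S$.
At most two curves of bidegree $(2,0)$ or $(0,2)$ on this surface pass through $P$.
By the previous paragraph, a general member of $\MM'$ contains neither of them. So $\deg P=4$ by Lemma~\ref{lemma:surface}.

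Thus $F(Z)$ has degree $4$ over the base field of the $\{i,j,m\}$-fibre of $X$, and it splits $C_i$ and $C_j$.
By Lemma~\ref{lemma:independent}, it does not split $C_m$.
Now Lemma~\ref{lemma:invariants-mult} gives $\mult_{Z\times C_m}(\MM)>\frac{n}{2}$, contrary to the assumption.
\end{proof}

\begin{lemma}
\label{lemma:discrepancy}
Let $v$ be a divisorial valuation of $F(X)$ whose restriction $w$ to $F(S)$ is non-trivial.
Then $w$ is a multiple of a divisorial valuation, and
$$
A_X(v)-\frac{2}{n}v(\MM)\geqslant A_S(w)-\frac{2}{en}w(\MM').
$$
Here $A_S$ is extended to multiples of divisorial valuations by homogeneity.
\end{lemma}

\begin{proof}
We may extend the scalars to $\overline{F}$. Put $K=\overline{F}(S)$, and choose an affine coordinate $x$ on $\overline{C}_m$ with $v(x)\geqslant 0$.
The residue field of $v$ has transcendence degree $m-1$, and that of $w$ has transcendence degree at most $m-2$.
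The difference is at most $1$. So $w$ is a multiple of a divisorial valuation, and the residue field extension is transcendental.
Consequently, an extension of $v$ to $\overline{K}(x)$ is a Gauss valuation: there are $a,b\in\overline{K}$ such that
$$
v\Big(\sum_l c_l(x-a)^l\Big)=\min_l\big\{v(c_l)+l\rho\big\}
$$
for all $c_l\in\overline{K}$, where $\rho=v(b)$.

Let $\eta$ generate $K_S$ at the centre of $w$.
Then $A_S(w)$ and $A_X(v)$ are the orders of $\eta$ and $\eta\wedge dx$ as logarithmic forms.
In characteristic zero these orders do not change under finite field extensions, so we compute them over $K(a,b)$.
Put $y=(x-a)/b$. If $\eta_0$ generates the logarithmic top forms of $K(a,b)$ along $v$,
then $\eta_0\wedge dy$ generates those of $K(a,b)(y)$.
Since $\eta\wedge dx=b\,\eta\wedge dy$, we get
$$
A_X(v)=A_S(w)+\rho.
$$

Use $\eta$ to write $s_j=\sum_l c_{jl}(x-a)^l$ with $c_{jl}\in\overline{K}$. Then $v(c_{jl})\geqslant v(\MM)-l\rho$.
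An invariant $f$ of degree $e$ is unchanged by translations of $x$ and is isobaric of weight $\frac{en}{2}$.
Hence $f(s_1,\ldots,s_N)$ is a linear combination of monomials $c_{j_1l_1}\cdots c_{j_el_e}$ with $l_1+\ldots+l_e=\frac{en}{2}$. Therefore
$$
w(\MM')\geqslant e\,v(\MM)-\frac{en}{2}\rho,
$$
and the assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:canonical}]
A log pair on a smooth surface is canonical at every point where the boundary has multiplicity at most $1$, see \cite[Theorem~4.5]{KollarMori}.
This settles the case when the centre of $v$ has codimension $2$, and in particular the case $m\leqslant 2$.

Suppose that the centre has codimension at least $3$.
Then the restriction of $v$ to $F(S)$ equals $r\cdot\mathrm{ord}_{E'}$, where $r$ is a positive integer
and the centre of $E'$ on $S$ has codimension at least $2$.
By Lemma~\ref{lemma:mild} and induction on $m$, the right hand side of the inequality in Lemma~\ref{lemma:discrepancy} is at least $r$.
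\end{proof}

\section{Maximal subvarieties}
\label{section:maximal}

We keep the notation of \S\ref{section:conics} and assume that $m\geqslant 2$.
Let $\MM$ be a mobile linear system on $X$ of multidegree $(n,\ldots,n)$.
A subvariety $Z\subset X$ of codimension $2$ is \emph{maximal} if $\mult_Z(\MM)>\frac{n}{2}$.
Passing to an $I$-fibre preserves mobility and multiplicities, and we will often do so.

The class of any subvariety $Z$ of codimension $2$ has the form
$$
[Z]=\sum_{i<j}z_{ij}(Z)H_iH_j.
$$
The number $z_{ij}(Z)$ is the degree of the zero-cycle cut out by $Z$ on the $\{i,j\}$-fibre, so it is divisible by $4$.
We call $\{i,j\}$ an \emph{edge} of $Z$ if $z_{ij}(Z)\ne 0$.
Two general members of $\MM$ intersect in an effective cycle of class $2n^2\sum_{i<j}H_iH_j$. Hence
$$
\sum_Z\mult_Z(\MM)^2z_{ij}(Z)\leqslant 2n^2.
$$
It follows that each pair $\{i,j\}$ is an edge of at most one maximal subvariety $Z$, and that $z_{ij}(Z)=4$ in this case.

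\begin{lemma}
\label{lemma:edges}
Let $Z$ and $Z'$ be maximal subvarieties. Suppose that $\{1,2\}$ is an edge of $Z$, and $\{1,3\}$ is an edge of $Z'$.
Then $Z=Z'$, and $\{2,3\}$ is an edge of $Z$.
\end{lemma}

\begin{proof}
Passing to the $\{1,2,3\}$-fibre, we may assume that $m=3$.

We claim that a maximal curve cannot have exactly two edges.
Suppose, for instance, that its edges are $\{1,2\}$ and $\{1,3\}$.
Then it lies in the fibre over a closed point $x\in C_1$, and has bidegree $(4/\deg x,\,4/\deg x)$ there.
A general member of $\MM$ does not contain this fibre, so $4/\deg x<2$. Thus $\deg x=4$, and the bidegree is $(1,1)$.
Then $F(x)$ splits both $\alpha_1$ and $\alpha_2+\alpha_3$. This is impossible, since $\alpha_1+\alpha_2+\alpha_3$ has index $8$.

It remains to exclude the case $Z\ne Z'$. In this case each of the two curves has a single edge. So
$Z$ and $Z'$ are the preimages of closed points $P\in C_1\times C_2$ and $P'\in C_1\times C_3$ of degree $4$.
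Put $\nu=\mult_Z(\MM)$ and $\nu'=\mult_{Z'}(\MM)$.
No ruling contains two geometric points of $P$, and no curve of bidegree $(1,1)$ contains all four:
otherwise the preimage of that curve would be a fixed component of $\MM$. The same holds for $P'$.
In particular, $P$ and $P'$ project isomorphically onto closed points of $C_1$.
These two closed points are different, because an extension of degree $4$ cannot split all three conics.

Now we work over $\overline{F}$. Let $\Gamma$ be the curve of bidegree $(1,1)$ through three of the points of $P$.
It is irreducible, so the projection identifies $T=\Gamma\times C_3$ with $C_1\times C_3$.
A general member of $\MM$ cuts out on $T$ a divisor of class $2nH_1+nH_3$ that contains three components of $Z$ with multiplicity at least $\nu$.
These components do not meet $P'$. Subtracting them, we get an effective divisor
$$
R\sim(2n-3\nu)H_1+nH_3
$$
that has multiplicity at least $\nu'$ at each of the four points of $P'$.

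The divisors of class $H_1+2H_3$ through $P'$ form at least a pencil.
A non-integral one is a union of a ruling through one point of $P'$ and the curve of bidegree $(1,1)$ through the other three.
So there are infinitely many integral ones, and one of them is not a component of $R$.
Intersecting it with $R$, we get $5n-6\nu\geqslant 4\nu'$. This contradicts $\nu,\nu'>\frac{n}{2}$.
\end{proof}

\begin{corollary}
\label{corollary:blocks}
For a maximal subvariety $Z$, let $I(Z)$ be the union of its edges.
Then $Z$ is the preimage of a subvariety of $\prod_{i\in I(Z)}C_i$, and $z_{ij}(Z)=4$ for all $i<j$ in $I(Z)$.
The sets $I(Z)$ for different maximal subvarieties are disjoint.
\end{corollary}

\begin{proof}
On a geometric component of $Z$, the transcendence bases formed by coordinates are the complements of the edges.
By the exchange property, two disjoint edges of $Z$ are joined by a third one.
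So Lemma~\ref{lemma:edges} shows that every pair in $I(Z)$ is an edge, and it also gives the last assertion.
If $l\notin I(Z)$, then the push-forward of $[Z]$ under the projection forgetting $C_l$ is zero.
Hence $Z$ is a union of fibres of this projection.
\end{proof}

We say that a subvariety $Z\subset X$ of codimension $2$ is \emph{special} if
\begin{itemize}
\item $z_{ij}(Z)=4$ for all $i<j$, and
\item for every $i$, there is a Galois-invariant mobile pencil $\mathcal{P}_i\subset|-K_X-H_i|$ on $\overline{X}$ whose base locus contains $Z$.
\end{itemize}

\begin{lemma}
\label{lemma:genus}
Let $m=3$, and let $Z$ be a maximal curve with three edges. Then $\chi(\OO_Z)\leqslant -4$.
\end{lemma}

\begin{proof}
Let $c$ be the log canonical threshold of the base ideal of $\MM$ at the generic point of~$Z$.
Then $c\leqslant 2/\mult_Z(\MM)<\frac{4}{n}$.
Let $\JJ$ be the multiplier ideal of $c\MM$. It is contained in $\II_Z$, and equals $\II_Z$ at the generic point of $Z$.

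Let $M_1$ and $M_2$ be general members of $\MM$.
By \cite[Theorem~3.1]{Corti} or \cite{dFEM}, every curve in the cosupport of $\JJ$ occurs in $M_1\cdot M_2$
with coefficient at least $4/c^2>n^2/4$.
If there were such a curve other than $Z$, it would share an edge $\{i,j\}$ with $Z$,
and the coefficient of $H_iH_j$ in $M_1\cdot M_2$ would exceed $2n^2$.
Hence $\II_Z/\JJ$ has finite support.

Nadel vanishing \cite[Corollary~9.4.15]{Lazarsfeld} gives $H^1(\JJ(-K_X))=0$.
So the restriction map $H^0(\OO_X(-K_X))\to H^0(\OO_Z(-K_X))$ is surjective, and $24+\chi(\OO_Z)\leqslant 27$. Therefore
$$
\chi\big(\OO_Z(H_1+H_2+H_3)\big)=12+\chi(\OO_Z)\leqslant 15.
$$
By Lemma~\ref{lemma:Brauer}(i), the left hand side is divisible by $8$, so it is at most $8$.
\end{proof}

\begin{lemma}
\label{lemma:special}
Let $Z$ be a maximal subvariety with $I(Z)=\{1,\ldots,m\}$.
Then, for every $i$, the members of $|-K_X-H_i|$ that contain $Z$ form a mobile pencil. In particular, $Z$ is special.
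\end{lemma}

\begin{proof}
We may assume that $i=1$. Let $\pi\colon X\to S=C_2\times\ldots\times C_m$ be the projection, and put $D=\pi(Z)$.
Since $\pi_*[Z]=4(H_2+\ldots+H_m)$, this is a prime divisor.
If a general fibre over $D$ met $Z$ in two points, then $\pi^{-1}(D)$ would be a fixed component of $\MM$.
So $Z\to D$ is birational, and $D\sim-2K_S$.

Over $\overline{F}$, consider the sheaf
$$
\FF=\pi_*\II_Z(-K_X-H_1)=\ker\Big(\OO_S(-K_S)^{\oplus 2}\longrightarrow\pi_*\OO_Z(-K_X-H_1)\Big).
$$
The image of the displayed map is a torsion-free sheaf of rank $1$ on $D$.
Hence $\FF$ is reflexive of rank $2$, and its determinant is trivial.
It is enough to prove that $\FF\cong\OO_S^{\oplus 2}$.
Indeed, our linear system is then a pencil given by a $2\times 2$-matrix whose determinant cuts out the reduced divisor $D$,
and such a pencil has no fixed components.

First we show that $h^0(\FF)\geqslant 2$ when $m\leqslant 3$. For $m=2$ this is the Riemann--Roch theorem.
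For $m=3$, the map $Z\to S$ is finite, and the cokernel of the displayed map has finite length. By Lemma~\ref{lemma:genus},
$$
\chi(\FF)\geqslant 18-\chi\big(\OO_Z(-K_X-H_1)\big)=18-20-\chi(\OO_Z)\geqslant 2.
$$
Moreover, $H^2(\FF)$ is dual to $H^0(\FF(K_S))=H^0(\II_Z(H_1))$, which is zero because $Z\cdot H_1>0$.
So $h^0(\FF)\geqslant 2$.

Still assuming that $m\leqslant 3$, suppose that the global sections of $\FF$ generate a subsheaf of rank $1$.
Then the fixed part of our linear system has degree $1$ in the first direction.
It is defined over $F$, which contradicts Lemma~\ref{lemma:independent}(ii).
Thus there is an injection $\OO_S^{\oplus 2}\to\FF$. It is an isomorphism, since $\det\FF$ is trivial.

Now let $m\geqslant 4$. The formation of $\FF$ commutes with flat base change.
So, by the cases already treated, $\FF$ is trivial on the geometric $I$-fibres of $S$ with $|I|\leqslant 2$.
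We claim that every reflexive sheaf on a product of projective lines with this property is trivial.
Let $q\colon S\to S'$ forget one factor.
The map $q^*q_*\FF\to\FF$ of reflexive sheaves is an isomorphism over every one-dimensional $I$-fibre of $S'$.
These fibres contain all points of $S'$ of codimension at most $1$. Hence $\FF\cong q^*q_*\FF$.
The sheaf $q_*\FF$ has the same property on $S'$, and the claim follows by induction on the number of factors.
\end{proof}

Let $Z$ be special. Since $\partial(-K_X-H_i)=\alpha_i$, the pencil $\mathcal{P}_i$ defines a map $\varphi_i\colon X\dasharrow C_i$ by Lemma~\ref{lemma:Brauer}(ii).

\begin{proposition}
\label{proposition:untwist}
The map $\psi_Z=(\varphi_1,\ldots,\varphi_m)\colon X\dasharrow X$ is birational.
The linear system $\psi_Z(\MM)$ has multidegree $(n',\ldots,n')$, where
$$
n'=n-(2m-2)\big(2\mult_Z(\MM)-n\big).
$$
\end{proposition}

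\begin{proof}
Let $Y$ be the blow up of $X\setminus\mathrm{Sing}(Z)$ along $Z$, and let $E$ be the exceptional divisor.
On an $\{i,j\}$-fibre, the pencil $\mathcal{P}_i$ has self-intersection $4$, and $Z$ has degree $4$.
Hence $\mult_Z(\mathcal{P}_i)=1$, and the proper transform of $\mathcal{P}_i$ on $\overline{Y}$ has class $H_i'=-K_Y-H_i$.

We replace the projections by the maps $\varphi_i$ one at a time.
Let $\pi\colon X\to S$ be as in the proof of Lemma~\ref{lemma:special}, and let $\varepsilon=(\varphi_1,\pi)\colon X\dasharrow X$.
Over $\overline{F}$, the pencil $\mathcal{P}_1$ is given by a $2\times 2$-matrix $g$ with entries in $H^0(-K_S)$.
Since $\mathcal{P}_1$ is mobile, $\det g\ne 0$ and the entries of $g$ have no common factor. In particular, $\varepsilon$ is birational.
At a general point of the divisor $D=\pi(Z)$, the matrix $g$ has rank $1$, and $Z$ is given by its kernel.
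So $Z\to D$ is birational, $D\sim-2K_S$, and $D$ is the divisor of $\det g$.

Thus $\varepsilon$ is an isomorphism over $S\setminus D$ and an elementary transformation over the generic point of $D$.
It blows up $Z$, and it contracts $\pi^{-1}(D)$ to the subvariety $Z_1$ given by the image of $g$.
Let $Y_1$ be constructed from $Z_1$ in the same way as $Y$ from $Z$. Then $\varepsilon$ induces an isomorphism in codimension $1$ between $Y$ and $Y_1$.
The projections of $Y_1$ to the conics are given by the classes $H_1',H_2,\ldots,H_m$.

We claim that $Z_1$ is special.
The mobile pencils $|H_1|,\mathcal{P}_2,\ldots,\mathcal{P}_m$ have classes
$$
-K_{Y_1}-H_1',\quad -K_{Y_1}-H_2,\quad\ldots,\quad -K_{Y_1}-H_m
$$
on $\overline{Y}_1$, so their images are the required pencils through $Z_1$.
Computing their self-intersections as above, we get $z_{ij}(Z_1)\leqslant 4$ for all $i<j$.
Since $Z_1\to D$ is birational, we have $z_{1j}(Z_1)=4$.
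To find $z_{ij}(Z_1)$ for $1<i<j$, pass to the $\{1,i,j\}$-fibre, and let $N$ be the normalization of the curve $D$.
The kernel and the image of $g$ define two maps $N\to C_1$, of degrees $z_{ij}(Z)=4$ and $z_{ij}(Z_1)$.
Let $b$ be the degree of the divisor of common zeros of the entries of $g$ on $N$. As $g$ has generic rank $1$ on $N$, we have
$$
4+z_{ij}(Z_1)+b=-K_S\cdot D=16.
$$
This divisor is defined over the base field, and $N$ maps to the product of three independent conics.
So $b$ is divisible by $8$ by Lemma~\ref{lemma:independent}(iii). Hence $z_{ij}(Z_1)=4$, which proves the claim.

Now apply the same construction to $Z_1$ and $\mathcal{P}_2$, and so on.
After $m$ steps we see that $\psi_Z$ is birational, and that $Y\dasharrow X$ contracts a single prime divisor $E'$, with
$$
-K_Y\sim 2\sum H_i-E\sim 2\sum H_i'-E'.
$$
Adding these two relations and using $H_i+H_i'=-K_Y$, we get $E+E'\sim-(2m-2)K_Y$.
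Put $\nu=\mult_Z(\MM)$. The proper transform of $\MM$ on $Y$ has class
$$
-\frac{n}{2}K_Y-\Big(\nu-\frac{n}{2}\Big)E\sim-\frac{n'}{2}K_Y+\Big(\nu-\frac{n}{2}\Big)E',
$$
which gives the multidegree of $\psi_Z(\MM)$.
\end{proof}

For $m=2$, the map $\psi_Z$ is the classical Sarkisov link at a point of degree $4$, see \cite{Iskovskikh}.

\section{Birational solidity}
\label{section:solidity}

In this section $p$ is a prime. Our tool is the divisibility of Euler characteristics, as in~\cite{ELW}.
The first assertion of the next lemma is a version of the incompressibility theorem of Karpenko and Merkurjev \cite{KM}.

\begin{lemma}
\label{lemma:dimension}
Let $Y$ be a smooth projective geometrically integral variety over a field $F$ with $\chi(\OO_Y)=1$.
Let $U\cong(\mathbb{Z}/p)^t$ be a subgroup of $\Br(F)$ that is split by $F(Y)$.
Then $\dim Y\geqslant t(p-1)$. If equality holds, then $U$ is generated by classes of index $p$.
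\end{lemma}

\begin{proof}
Let $\beta_1,\ldots,\beta_t$ be a basis of $U$.
By \eqref{equation:Brauer}, there are Galois-invariant classes $M_i$ with $\partial M_i=\beta_i$.
The polynomial $P(a)=\chi(\OO_{\overline{Y}}(\sum a_iM_i))$ has degree at most $\dim Y$, and $P(0)=1$.
By Lemma~\ref{lemma:Brauer}(i), its value at $a\in\mathbb{Z}^t$ is divisible by $\ind(\sum a_i\beta_i)$.
Let $\nabla_i$ be the forward difference operator in $a_i$. Then
$$
\big(\nabla_1^{p-1}\cdots\nabla_t^{p-1}P\big)(0)\equiv\pm 1\pmod p,
$$
so that $\dim Y\geqslant t(p-1)$.

Suppose that the classes of index $p$ do not generate $U$.
Choose the basis so that they lie in the span of $\beta_2,\ldots,\beta_t$, and expand
$$
\big(\nabla_1^{p}\nabla_2^{p-1}\cdots\nabla_t^{p-1}P\big)(-1,0,\ldots,0)
$$
as a combination of the values $P(a)$, where $-1\leqslant a_1\leqslant p-1$, and $0\leqslant a_i\leqslant p-1$ for $i>1$.
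If $a_1\ne 0$, then $P(a)$ is divisible by $p^2$.
If $a_1=0$ and $a\ne 0$, then both $P(a)$ and its coefficient are divisible by $p$.
The term with $a=0$ equals $\pm p$. So the sum is not zero, and $\dim Y>t(p-1)$.
\end{proof}

Let $L/k$ be a field extension of degree $m$ with Galois closure $F$, and let $A$ be a central simple $L$-algebra of degree $p$.
Let $\alpha_1,\ldots,\alpha_m\in\Br(F)$ be the classes of its conjugates.
For $a\in(\mathbb{Z}/p)^m$, denote by $|a|$ the number of non-zero coordinates of $a$.

\begin{proposition}
\label{proposition:solid}
Suppose that $m(p-1)\geqslant 2$, and that $\ind(\sum a_i\alpha_i)\geqslant p^{\min\{|a|,2\}}$ for all $a$.
Then $X=R_{L/k}(\SB(A))$ is birationally solid.
\end{proposition}

\begin{proof}
Let $X\dasharrow B$ be a dominant map with rationally connected geometric generic fibre.
We may assume that $B$ is smooth and projective. Let $\Phi$ be a smooth projective model of the generic fibre over $F(B)$.
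Both $B$ and $\Phi$ are geometrically rationally connected, so $\chi(\OO_B)=\chi(\OO_\Phi)=1$.

The classes $\alpha_i$ form a basis of a group $W\cong(\mathbb{Z}/p)^m$.
Let $U$ be the kernel of $W\to\Br(F(B))$, and let $t$ be its rank.
The function field of $\Phi$ is $F(X)$, so it splits $W/U$. Lemma~\ref{lemma:dimension} gives
$$
\dim B\geqslant t(p-1),\qquad\dim\Phi\geqslant(m-t)(p-1).
$$
Since $\dim X=m(p-1)$, both are equalities. So $U$ is generated by classes of index $p$, that is, by some of the $\alpha_i$.
As $B$ is defined over $k$, the group $\Gal(F/k)$ preserves $U$. It also permutes the $\alpha_i$ transitively.
Hence $t=0$ or $t=m$, and accordingly $\dim B=0$ or $\dim B=\dim X$.
\end{proof}

\begin{example}
\label{example:generic}
Let $k_0$ be the field generated over $\QQ$ by the $p$-th roots of unity, and let $\theta$ be an algebraic number of degree $m$ over $k_0$,
with conjugates $\theta_1,\ldots,\theta_m$.
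Choose $c\in\QQ$ such that the $2m$ numbers $\theta_i$ and $\theta_i+c$ are distinct. Put
$$
k=k_0(x_1,\ldots,x_6),\qquad L=k(\theta),\qquad f(T)=T^6+x_1T^5+\ldots+x_6,
$$
and let $A$ be the symbol algebra $(f(\theta),f(\theta+c))$ of degree $p$ over $L$. We claim that
$$
\ind\Big(\sum a_i\alpha_i\Big)\geqslant p^{\min\{|a|,3\}}
$$
for all $a$. Indeed, choose $t=\min\{|a|,3\}$ indices $i$ with $a_i\ne 0$.
There is a point of $\mathbb{A}^6(\overline{\QQ})$ at which $f(\theta_i)$ and $f(\theta_i+c)$ vanish for the chosen indices, and do not vanish for the others.
The $2t$ vanishing functions are part of a system of local coordinates $u_1,\ldots,u_6$, by the Vandermonde determinant.
The remaining ones become $p$-th powers in $\overline{\QQ}((u_1))\ldots((u_6))$.
Over this field, $\sum a_i\alpha_i$ is a sum of non-zero multiples of the symbols $(u_1,u_2),\ldots,(u_{2t-1},u_{2t})$, so it has index $p^t$.
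\end{example}

Theorem~\ref{theorem:solid} follows from Propositions~\ref{proposition:non-solid} and~\ref{proposition:solid} and Example~\ref{example:generic}.

\section{Birational rigidity}
\label{section:rigidity}

We use the following standard form of the Noether--Fano inequality (cf.~\cite{Corti,Iskovskikh}).
Since our base field is not algebraically closed, we recall the proof.

\begin{lemma}
\label{lemma:NF}
Let $X$ be a smooth Fano variety of Picard rank $1$ over $k$, and let $\Gamma$ be a subgroup of $\Bir(X)$.
Suppose that every mobile linear system on $X$ is mapped by an element of $\Gamma$ to a system $\MM$
such that $(X,\lambda\MM)$ is canonical, where $K_X+\lambda\MM\equiv 0$.
Then $X$ is birationally rigid, and $\Bir(X)$ is generated by $\Gamma$ and $\Aut(X)$.
\end{lemma}

\begin{proof}
Let $\tau\colon X\dasharrow Y$ be a birational map to a Mori fibre space $Y\to B$.
Let $\mathcal{H}$ be the pull-back of a very ample system on $B$ if $\dim B>0$, and a very ample system on $Y$ otherwise.
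Let $\MM$ be its proper transform on $X$.
Composing $\tau$ with an element of $\Gamma$, we may assume that $(X,\lambda\MM)$ is canonical. We show that $\tau$ is then an isomorphism.

Take a common resolution with morphisms $f\colon W\to X$ and $g\colon W\to Y$. Then
$$
E\equiv K_W+\lambda g^*\mathcal{H}\equiv g^*(K_Y+\lambda\mathcal{H})+E',
$$
where $E$ is effective and $f$-exceptional, while $E'$ is effective and its support is the union of all $g$-exceptional divisors.
In particular, $K_Y+\lambda\mathcal{H}$ is pseudo-effective, which forces $B$ to be a point.
It is not ample, because $E$ is not big. So it is numerically trivial, and $E=E'$ by the negativity lemma.
Thus every $g$-exceptional divisor is $f$-exceptional.
Since $X$ and $Y$ are $\QQ$-factorial of Picard rank $1$, the morphisms $f$ and $g$ contract the same number of prime divisors.
Hence $\tau$ is an isomorphism in codimension $1$. It identifies the anticanonical rings, so it is an isomorphism.
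\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:rigid}]
Let $X=R_{L/k}(C)$, and let $F$ be the Galois closure of $L/k$.
Then $X_F=C_1\times\ldots\times C_m$ is a product of independent conics, where $C_1=C_F$.
The group $\Gal(F/k)$ permutes the factors transitively, so $X$ has Picard rank $1$.

Let $\MM$ be a mobile linear system on $X$. It has multidegree $(n,\ldots,n)$ for some $n>0$, and $K_X+\frac{2}{n}\MM\equiv 0$.
Suppose that $(X,\frac{2}{n}\MM)$ is not canonical.
By Lemma~\ref{lemma:NF} and induction on $n$, it is enough to find a birational self-map of $X$ that decreases $n$.

By Proposition~\ref{proposition:canonical}, the system $\MM$ on $X_F$ is not mild, so it has a maximal subvariety.
Let $Z_1,\ldots,Z_s$ be all maximal subvarieties of $X_F$.
The Galois group permutes them, and the sets $I(Z_1),\ldots,I(Z_s)$ are disjoint by Corollary~\ref{corollary:blocks}.
By transitivity, these sets form a partition of $\{1,\ldots,m\}$, and the subvarieties $Z_j$ are conjugate.
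So the sets have the same size $r\geqslant 2$, and $\MM$ has the same multiplicity $\nu>\frac{n}{2}$ along every $Z_j$.

Each $Z_j$ is the preimage of a subvariety of $\prod_{i\in I(Z_j)}C_i$.
Apply Lemma~\ref{lemma:special} to the $I(Z_j)$-fibre. Its conclusion does not depend on the base field, so this subvariety is special over $F$.
For $i\in I(Z_j)$, the pencil $\mathcal{P}_i$ consists of all divisors of class
$$
H_i+2\sum_{l\in I(Z_j)\setminus\{i\}}H_l
$$
that contain $Z_j$. Therefore the Galois group of $k$ permutes $\mathcal{P}_1,\ldots,\mathcal{P}_m$ in the same way as the factors.

In particular, $\mathcal{P}_1$ defines a map from $X_L$ to a conic over $L$.
The class of $\mathcal{P}_1$ differs from $H_1$ by the pull-back of the anticanonical class of a factor of $X_L$, which is a line bundle defined over $L$.
By Lemma~\ref{lemma:Brauer}(ii), the conic is isomorphic to $C$.
The map $X_L\dasharrow C$ corresponds to a map $\psi\colon X\dasharrow R_{L/k}(C)=X$ over $k$.
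Over $F$, the map $\psi$ is given by the pencils $\mathcal{P}_1,\ldots,\mathcal{P}_m$,
so it is a product of $s$ maps of the kind described in Proposition~\ref{proposition:untwist}. Hence $\psi$ is birational.
Applying that proposition to the $I(Z_j)$-fibres, we see that $\psi(\MM)$ has degree
$$
n-(2r-2)(2\nu-n)<n
$$
in every direction.
\end{proof}

The proof also shows that $\Bir(X)$ is generated by $\Aut(X)$ and the maps $\psi$ constructed in it.

\begin{proof}[Proof of Theorem~\ref{theorem:main} and Corollary~\ref{corollary:index-two}]
By Corollary~\ref{corollary:non-rigid}, a birationally rigid twisted flag variety is a Weil transfer of a conic, so it is a form of $(\PP^1)^m$.
It is not birationally super-rigid by Example~\ref{example:self-map}.
Conversely, let $m\geqslant 2$. Example~\ref{example:generic} with $p=2$ gives a conic over an extension of $\QQ(x_1,\ldots,x_6)$ of degree $m$ whose conjugates are independent.
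Its Weil transfer is a form of $(\PP^1)^m$, and it is birationally rigid by Theorem~\ref{theorem:rigid}.
\end{proof}

\end{document}
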